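# A short proof that some 2-CY-tilted algebras are not Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladkani proved that the truncated cycle algebras $\Lambda_{m,e}$ are 2-CY-tilted over every field, and are Jacobian exactly when the characteristic does not divide $e$. We give an elementary proof for all fields and all parameters. The 2-Calabi–Yau category is built from graded free $K[[x]]$-modules with one operator satisfying a quadratic equation. Its duality follows from one trace identity, and its cluster-tilting property from one short exact sequence. The obstruction to a potential comes from counting relations.

## 1. Introduction

### Conventions

Let $K$ be any field and $D=\operatorname{Hom}_K(-,K)$. A Hom-finite Krull–Schmidt $K$-linear triangulated category $\mathcal C$ is *2-Calabi–Yau* if there are bifunctorial isomorphisms
$$\mathcal C(X,Y)\cong D\,\mathcal C(Y,\Sigma^2X).$$
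An object $T$ of such a category is *cluster-tilting* if
$$\operatorname{add}T=\{X:\mathcal C(X,\Sigma T)=0\}.$$
By duality, the right side also equals $\{X:\mathcal C(T,\Sigma X)=0\}$. The algebra $\operatorname{End}_{\mathcal C}(T)$ is then called *2-CY-tilted*.

Quivers are finite and may have loops and 2-cycles. Paths compose from left to right. We write $\widehat{KQ}$ for the completed path algebra, $\mathfrak m$ for its arrow ideal, and $\varepsilon_v$ for the trivial path at $v$. A *potential* $W$ is a possibly infinite linear combination of nontrivial cycles, taken up to rotation. Cyclic derivatives are defined by
$$\partial_a(a_1\cdots a_n)=\sum_{j:\,a_j=a}a_{j+1}\cdots a_na_1\cdots a_{j-1}.$$
Let $I(W)$ be the closure of the ideal generated by the $\partial_aW$. The *Jacobian algebra* is $\widehat{KQ}/I(W)$.

A *hyperpotential* is a family $(\rho_a)$ indexed by the arrows, with $\rho_a$ running from the target of $a$ to its source, such that $\sum_a[a,\rho_a]=0$. Its Jacobian algebra is defined with $\rho_a$ in place of $\partial_aW$.

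### The theorem

Let $Q_m$ be the cycle with vertices $\mathbb Z/m$ and arrows $\alpha_i\colon i\to i+1$, and put $\omega=\alpha_1\cdots\alpha_m$. For $m,e\ge1$ put
$$\ell=me-1,\qquad \Lambda_{m,e}=KQ_m/(\text{paths of length }\ell).$$
Let $\rho_i$ be the path of length $\ell$ from $i+1$ to $i$.

**Theorem** (Ladkani [L, Proposition 2]). *Let $K$ be any field, and let $m,e\ge1$ with $me\ge3$.*

**(a)** *$\Lambda_{m,e}$ is the Jacobian algebra of the hyperpotential $(\rho_i)$, and it is 2-CY-tilted.*

**(b)** *The Jacobian algebra of any potential on $Q_m$ is either $\widehat{KQ_m}$ or $\Lambda_{m,d}$ for some $d\ge1$ not divisible by $\operatorname{char}K$.*

**(c)** *If $\operatorname{char}K\nmid e$, then $\Lambda_{m,e}$ is the Jacobian algebra of $(Q_m,\omega^e)$.*

**(d)** *If $\operatorname{char}K\mid e$, then $\Lambda_{m,e}$ is not isomorphic to the Jacobian algebra of any quiver with potential.*

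Thus over every field of positive characteristic there are 2-CY-tilted algebras that are not Jacobian. This answers [A2, Question 2.20] negatively over such fields.

### Previous proofs and credit

I know of two proofs that the algebras $\Lambda_{m,e}$ are 2-CY-tilted in positive characteristic, both in [L].

The first attaches a Ginzburg dg algebra to a hyperpotential. It adapts Keller's proof, via deformed Calabi–Yau completions, that such dg algebras are smooth and 3-Calabi–Yau [K3, KY]. It then applies Amiot's construction of generalized cluster categories [A1].

The second assumes that $m$ is even or $e$ is odd. It uses Keller's theorem on triangulated orbit categories [K1], the fractional Calabi–Yau property in type $D$, Dugas's analysis of signs [Du], and a computation with mesh relations.

For (d), [L] invokes the Splitting Theorem [DWZ, Theorem 4.6], which is stated there for quivers without loops.

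The ring used below is known in two boundary cases. For $m=1$ it is a curve singularity of type $A$, whose cluster-tilting objects were found in characteristic zero by Burban, Iyama, Keller and Reiten [BIKR]. For $e=1$, Demonet and Luo [DL] use its polynomial version, with the same grading, to model the cluster category of type $D_m$. Our pairing is of the same kind as the explicit Tate duality for symmetric orders in [EGKL]. We use no results from these three papers.

### What is new

The contribution is the proof. One explicit category handles all $m$, $e$ and $K$, with no parity condition, and its Calabi–Yau and cluster-tilting properties are checked by linear algebra. We need no dg algebras, derived or orbit categories, Auslander–Reiten theory, or classification of indecomposables. In (d), a dimension count replaces the Splitting Theorem. It allows loops, and linear and quadratic terms in the potential, in every characteristic.

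Beyond standard ring theory, we use only the following textbook fact [H, Chapter I, §2].

> Let $\mathcal E$ be a Frobenius category: an exact category with enough projectives and injectives, in which the two classes coincide. Then the quotient of $\mathcal E$ by the maps factoring through projectives is triangulated. The suspension of $X$ is the cokernel of an admissible embedding of $X$ into an injective, and short exact sequences give triangles.

The other results of [L], on general hyperpotentials and on orbit categories, are neither used nor reproved here.

## 2. Proof of (a)

The $\rho_i$ are all the paths of length $\ell$ in $Q_m$, and $\alpha_i\rho_i=\rho_{i-1}\alpha_{i-1}$. This gives the first assertion of (a). We now prove the second.

### 2.1. The category

Grade $V=K[[x]]$ and $K((x))$ by $\mathbb Z/m$, with $\deg x=1$. Put
$$R=V[y]/(y^2-x^\ell y),\qquad z=x^\ell-y,\qquad \delta=y-z.$$
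The ring $R$ is graded, with $y,z,\delta$ of degree $\ell\equiv-1$. It has $V$-basis $1,y$, and
$$yz=0,\qquad y+z=x^\ell,\qquad \delta^2=x^{2\ell}.$$
Let $\sigma$ be the $V$-algebra automorphism of $R$ exchanging $y$ and $z$.

A *lattice* is a graded $R$-module that is free of finite rank over $V$. By Nakayama's lemma it has a homogeneous $V$-basis. Lattices and degree-zero $R$-linear maps form an exact category $\mathcal E$, whose short exact sequences split as sequences of graded $V$-modules.

The symbols $\operatorname{Hom}_V$ and $\operatorname{Hom}_R$ denote the graded modules of maps of all degrees. Write $X(i)_j=X_{i+j}$. Define
$$\Sigma X=X(-1)\quad\text{with the actions of $y$ and $z$ exchanged}.$$
Then $\Sigma^2X=X(-2)$. Finally, put
$$P(X,Y)=\{\,yh-hz : h\in\operatorname{Hom}_V(X,Y)\,\}.$$

**Lemma 1.** *The category $\mathcal E$ is Frobenius. Its stable category $\mathcal C$ is Krull–Schmidt, has suspension $\Sigma$, and satisfies*
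$$\mathcal C(X,Y(i))=\bigl(\operatorname{Hom}_R(X,Y)/P(X,Y)\bigr)_i.\tag{1}$$

*Proof.* Let $FY=R\otimes_VY$, with $R$ acting on the first factor. This is a graded free $R$-module, so it is projective.

Any $V$-linear map $X\to FY$ has the form $\xi\mapsto1\otimes a(\xi)+y\otimes h(\xi)$. It commutes with $y$ if and only if $ay=0$ and $hy=a+x^\ell h$, that is, if and only if $a=-hz$. Hence
$$h\longmapsto\tilde h,\qquad \tilde h(\xi)=y\otimes h(\xi)-1\otimes h(z\xi),$$
is a bijection $\operatorname{Hom}_V(X,Y)\to\operatorname{Hom}_R(X,FY)$ of degree $-1$, natural in $X$. Since exact sequences split over $V$, the lattice $FY$ is also injective.

Multiplication is a surjection $\mu\colon FY\to Y$ whose kernel is a lattice. There is also a natural sequence
$$0\longrightarrow Y\xrightarrow{\ \widetilde{\mathrm{id}}\ }(FY)(-1)\xrightarrow{\ r\otimes\xi\,\mapsto\,\sigma(r)\xi\ }\Sigma Y\longrightarrow0,$$
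where $\sigma(r)\xi$ is computed in $Y$. It is exact because the second map sends $1\otimes\eta+y\otimes\xi$ to $\eta+z\xi$.

So there are enough projectives and injectives. Any projective or injective $Y$ is a summand of $FY$ or $(FY)(-1)$, so the two classes coincide. Thus $\mathcal E$ is Frobenius and the suspension is $\Sigma$.

A map to $Y$ factors through a projective if and only if it factors through $\mu$. Since $\mu\tilde h=yh-hz$, we obtain (1).

Idempotents split in $\mathcal E$, and its endomorphism rings are module-finite over the complete local ring $K[[x^m]]$. So $\mathcal E$ is Krull–Schmidt, and hence so is its quotient $\mathcal C$. ∎

### 2.2. The duality

**Lemma 2.** *The category $\mathcal C$ is Hom-finite and 2-Calabi–Yau.*

*Proof.* For $f\in\operatorname{Hom}_R(X,Y)$ and $g\in\operatorname{Hom}_R(Y,X)$, define
$$\langle f,g\rangle=x^{-2\ell}\operatorname{tr}(\delta gf)\in K((x)),$$
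where the trace is taken over $V$. The trace is cyclic and $f,g$ commute with $y,z$. Therefore $\langle f,g\rangle=\langle g,f\rangle$, and for all $h\in\operatorname{Hom}_V(X,Y)$,
$$\langle yh-hz,\,g\rangle=x^{-2\ell}\operatorname{tr}(\delta^2gh)=\operatorname{tr}(gh).\tag{2}$$

We claim that
$$f\in P(X,Y)\iff\langle f,g\rangle\in V\ \text{ for all }g\in\operatorname{Hom}_R(Y,X).\tag{3}$$
The forward implication follows from (2). Conversely, suppose that $\langle f,-\rangle$ takes values in $V$. The submodule $\operatorname{Hom}_R(Y,X)$ of the finite free $V$-module $\operatorname{Hom}_V(Y,X)$ is the kernel of $k\mapsto yk-ky$. It has torsion-free quotient, so it is a direct summand. Thus $\langle f,-\rangle$ extends to a $V$-linear form on $\operatorname{Hom}_V(Y,X)$. This form is $k\mapsto\operatorname{tr}(kh)$ for some $h\in\operatorname{Hom}_V(X,Y)$.

By (2), the map $f'=f-(yh-hz)$ pairs to zero with every $g$. Applying (2) with $X$ and $Y$ exchanged gives
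$$\operatorname{tr}(f'k)=\langle yk-kz,\,f'\rangle=0\qquad\text{for all }k\in\operatorname{Hom}_V(Y,X).$$
Hence $f'=0$, which proves (3).

By (3), $x^{2\ell}$ kills the finitely generated $V$-module $\operatorname{Hom}_R(X,Y)/P(X,Y)$. This module is therefore finite-dimensional over $K$.

Let $\operatorname{res}$ denote the coefficient of $x^{-1}$. A Laurent series $s$ lies in $V$ if and only if $\operatorname{res}(x^ns)=0$ for all $n\ge0$. So (3) and symmetry show that $\operatorname{res}\langle f,g\rangle$ is a perfect $K$-bilinear pairing between
$$\operatorname{Hom}_R(X,Y)/P(X,Y)\quad\text{and}\quad\operatorname{Hom}_R(Y,X)/P(Y,X).$$

If $f$ and $g$ have degrees $i$ and $j$, then $\langle f,g\rangle$ has degree $i+j-\ell\equiv i+j+1$. Its residue vanishes unless $i+j\equiv-2$. So the degree $0$ part of the first space is dual to the degree $-2$ part of the second. By (1),
$$\mathcal C(X,Y)\cong D\,\mathcal C(Y,X(-2))=D\,\mathcal C(Y,\Sigma^2X).$$
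This is natural in both variables, because the pairing is symmetric and depends only on the composite $gf$. ∎

**Remark on signs.** The stricter form of the Calabi–Yau condition also asks for compatibility with the triangulation. In terms of the trace forms $t_X\colon\mathcal C(X,\Sigma^2X)\to K$ defining the duality, it reads
$$t_X(\Sigma^rf\circ g)=(-1)^{rs}\,t_Y(\Sigma^sg\circ f)$$
for $g\colon X\to\Sigma^rY$ and $f\colon Y\to\Sigma^sX$ with $r+s=2$ (see [K2, §2]). This holds too. Here $t_X(f)=\operatorname{res}\bigl(x^{-2\ell}\operatorname{tr}(\delta f)\bigr)$. The functor $\Sigma$ leaves underlying maps unchanged and reverses the sign of $\delta$. So $g\delta_X=(-1)^r\delta_Yg$, and the identity follows from cyclicity of the trace and $rs\equiv r\pmod 2$.

### 2.3. The cluster-tilting object

For $i\in\mathbb Z/m$, let $T_i$ be $V(-i)$ with $z$ acting as $0$ and $y$ as $x^\ell$. Put $T=\bigoplus_iT_i$.

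**Lemma 3.** *The object $T$ is cluster-tilting in $\mathcal C$, and $\operatorname{End}_{\mathcal C}(T)\cong\Lambda_{m,e}$.*

*Proof.* Choosing a homogeneous basis shows that a lattice killed by $z$ lies in $\operatorname{add}T$, and that a lattice killed by $y$ lies in $\operatorname{add}\Sigma T$.

Any $R$-linear map $f\colon T\to\Sigma T$ satisfies $x^\ell f=yf+fz=0$. Hence $f=0$, and $\mathcal C(T,\Sigma T)=0$.

For any lattice $X$, put $X'=\{\xi\in X:z\xi=0\}$. The quotient $X/X'$ is a lattice, because $z$ embeds it in $X(-1)$. It is killed by $y$, because $zy=0$. We obtain a triangle
$$X'\longrightarrow X\longrightarrow X/X'\longrightarrow\Sigma X',\qquad X'\in\operatorname{add}T,\quad X/X'\in\operatorname{add}\Sigma T.$$
If $\mathcal C(X,\Sigma T)=0$, the middle map is zero in $\mathcal C$. Then $X$ is a summand of $X'$ in $\mathcal C$, so $X\in\operatorname{add}T$. Thus $T$ is cluster-tilting.

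Every $V$-linear map $h\colon T_j\to T_i$ is $R$-linear and satisfies $yh-hz=x^\ell h$. By (1),
$$\mathcal C(T_j,T_i)=(V/x^\ell V)_{j-i}.$$
This has as basis the $x^n$ with $0\le n<\ell$ and $n\equiv j-i \pmod m$, and composition is multiplication. Sending $x^n$ to the path of length $n$ from $i$ to $j$ gives $\operatorname{End}_{\mathcal C}(T)\cong\Lambda_{m,e}$. ∎

This proves (a).

## 3. Proof of (b) and (c)

This is the same direct calculation as in [L]. Every potential on $Q_m$ has the form $W=\sum_{d\ge1}w_d\,\omega^d$. Let $\rho_{i,d}$ be the path of length $md-1$ from $i+1$ to $i$. Then
$$\partial_{\alpha_i}W=\sum_{d\ge1}d\,w_d\,\rho_{i,d}.$$
If all $dw_d$ vanish, the Jacobian algebra is $\widehat{KQ_m}$. Otherwise take the least $d$ with $dw_d\ne0$, so that $\operatorname{char}K\nmid d$. Each $\partial_{\alpha_i}W$ is $\rho_{i,d}$ times an element of $dw_d+\mathfrak m$, which is a unit. So the Jacobian algebra is $\Lambda_{m,d}$. This proves (b), and taking $W=\omega^e$ proves (c). ∎

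## 4. Proof of (d)

Write $\Lambda=\Lambda_{m,e}$ and $\mathfrak r=\operatorname{rad}\Lambda$. Let $(Q,W)$ be any quiver with potential, and suppose that $\pi\colon\widehat{KQ}\to\Lambda$ is a surjective $K$-algebra homomorphism with kernel $I=I(W)$. We show that $e\neq0$ in $K$.

**Step 1: find $Q_m$ inside $Q$.** If $\varepsilon_v\in I$, delete $v$, its arrows, and the cycles of $W$ through it. This does not change the Jacobian algebra, since all derivatives of the deleted cycles consist of paths through $v$. So we may assume that $\pi(\varepsilon_v)\ne0$ for all $v$.

The ideal $\mathfrak m$ is the Jacobson radical of $\widehat{KQ}$ and has semisimple quotient, so $\pi(\mathfrak m)=\mathfrak r$. No nonzero idempotent lies in $\mathfrak r$, so $\pi$ induces an isomorphism $\widehat{KQ}/\mathfrak m\cong\Lambda/\mathfrak r$. This identifies the vertices of $Q$ with $\mathbb Z/m$.

Since $\ell\ge2$, the space $\mathfrak r/\mathfrak r^2$ has one basis vector from $i$ to $i+1$ for each $i$. It is spanned by the images of the arrows of $Q$. So we can choose arrows $i\to i+1$ of $Q$ whose images form a basis, and identify the subquiver they form with $Q_m$. Their images and the $\pi(\varepsilon_i)$ generate $\Lambda$. Since $\mathfrak r^\ell=0$ and $\dim\Lambda=m\ell$, the $m\ell$ paths of length less than $\ell$ in this subquiver map to a basis of $\Lambda$.

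**Step 2: make the other arrows map to zero.** Let $U$ be the set of remaining arrows. For $u\in U$, choose a combination $b_u$ of nontrivial paths of $Q_m$, with the same endpoints as $u$, such that $\pi(b_u)=\pi(u)$. Let $\varphi$ be the continuous automorphism of $\widehat{KQ}$ that fixes $Q_m$ and sends $u$ to $u+b_u$. Its inverse sends $u$ to $u-b_u$.

We check the standard fact that $I(\varphi W)=\varphi(I(W))$. Let $\lambda_{a,r}$ be the coefficient of the path $r$ in $\varphi(a)$. An occurrence of an arrow $b$ in a product $\varphi(a_1)\cdots\varphi(a_n)$ lies in one of the factors. This gives the chain rule
$$\partial_b(\varphi W)=\sum_{a}\ \sum_{\text{paths }p,q}\lambda_{a,\,pbq}\;q\,\varphi(\partial_aW)\,p.$$
Hence $I(\varphi W)\subseteq\varphi(I(W))$, and the same argument for $\varphi^{-1}$ gives equality.

Replacing $(W,\pi)$ by $(\varphi W,\pi\varphi^{-1})$, we may therefore assume that $\pi(U)=0$. Put
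$$M=U\cup\{\rho_1,\dots,\rho_m\}.$$
The map $\pi$ kills $U$ and $\mathfrak m^\ell$, and it sends the paths containing no member of $M$ to a basis of $\Lambda$. So *$I$ consists exactly of the possibly infinite combinations of paths that contain a member of $M$ as a subpath.*

**Step 3: count.** Let $c\colon I\to K^M$ record the coefficients of the paths in $M$. It is linear, continuous and surjective. No member of $M$ is a proper subpath of another, so $c$ kills $\mathfrak mI+I\mathfrak m$. For paths $p$ and $q$, the vector $c(p\,(\partial_aW)\,q)$ is therefore either $0$ or $c(\partial_aW)$.

It follows that the vectors $c(\partial_aW)$ span $K^M$. There is one for each arrow of $Q$, and $Q$ has $|U|+m=|M|$ arrows. So they form a basis. In particular,
$$c(\partial_{\alpha_1}W)\ne0.$$

We now compute the coordinates of this vector.

- For $u\in U$, the coefficient of $u$ in $\partial_{\alpha_1}W$ equals the coefficient of $\alpha_1$ in $\partial_uW$, since both equal the coefficient of $\alpha_1u$ in $W$. It is zero, because $\partial_uW\in I$ and $\alpha_1$ contains no member of $M$.
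- For $j\ne1$, the coefficient of $\rho_j$ is zero, because $\rho_j$ has the wrong endpoints.
- The coefficient of $\rho_1$ is $ew$, where $w$ is the coefficient of the cycle $\alpha_1\rho_1=\omega^e$ in $W$.

Thus $ew\ne0$, so $\operatorname{char}K\nmid e$. This proves (d) and completes the proof of the theorem. ∎
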